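\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.7cm,vmargin=3.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Mean convex 3-forms in six dimensions and filling problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper is about an existence question for $G_2$-structures with prescribed boundary values. Let $W$ be a compact, connected, oriented $7$-manifold with boundary $N$, and let $\rho$ be a closed $3$-form on $N$. One asks for a torsion-free $G_2$-structure $\phi$ on $W$ whose pull-back to $N$ is $\rho$. We call such a pair $(W,\phi)$ a \emph{torsion-free filling} of $\rho$. If $\phi$ is only required to be a closed positive $3$-form we speak of a \emph{closed filling}. One may also prescribe an \emph{enhancement} of $\rho$, which is the class of $\phi$ modulo the forms $d\gamma$ with $\gamma|_N=0$.

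The problem is due to Donaldson \cite{D1}, who proved in \cite{D2} that it is elliptic modulo diffeomorphisms and developed its deformation theory. In \cite[\S3]{D3} he raised the global questions of existence and uniqueness. He showed that a family of solutions can degenerate because two parts of the boundary collide, and left open whether the limiting data have some other torsion-free filling. He also found an intrinsic condition on $\rho$, \emph{strict mean convexity}, which prevents such collisions and bounds the volume and the inradius of all torsion-free fillings. On these grounds he singled out mean convex data as the case in which an existence theory can be hoped for. In dimension four, Liu \cite{Liu} has since proved a compactness theorem for hyperk\"ahler manifolds whose boundary has positive mean curvature.

A count of functions shows what is at stake. Closed $3$-forms in six dimensions depend locally on $10$ functions, and maps to $\bR^7$ account for only $7$ of these. The other three must be absorbed by changing the metric in the interior. So the counterpart of the Weyl problem for convex surfaces is to ask whether every strictly mean convex form on $S^6$, or at least every one which can be deformed to the round form through such forms, bounds a torsion-free structure on the ball. We show that the answer is no. We also show that a strictly mean convex form with a closed filling need not have a torsion-free filling with the same enhancement.

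Our construction uses notions from the work of Donaldson and Lehmann \cite{DL} on closed $3$-forms in five dimensions. They attach a contact hyperk\"ahler structure to a strongly pseudoconvex hypersurface in a Calabi--Yau threefold. In the linearised embedding problem they remove everything except an anti-self-dual component, and find that the obstruction is the space $\cH$ of anti-self-dual forms which are closed along the contact distribution. In Section \ref{s1} we use a non-zero element $\sigma$ of this space as a parameter for boundary data one dimension higher. The region of $S^6$ between two singular orbits of $\mathrm{SO}(4)$ is swept out by copies of $S^2\times S^3$, where $\cH\neq0$. Since $\sigma$ is closed and anti-self-dual, it can be switched on along a long neck without loss of mean convexity. Since it is not exact, a period of $\rho$ then drifts as far as we please.

To turn this period into an obstruction we have to control all fillings, including those with no evident symmetry. In Section \ref{s2}, in a step resembling the reduction in \cite{DL}, we use a first order equation to reduce a variation of $\phi$ to the component on which a natural indefinite pairing is negative. The conclusion is that every infinitesimal symmetry of strictly mean convex data extends to every torsion-free filling. The passage from a vanishing theorem to a symmetry appears in the five-dimensional setting in \cite[Proposition 2]{DL2}. Extension theorems of this kind were studied by Anderson \cite{And} for Einstein metrics with boundary, and by Karigiannis and Lotay \cite{KL} for asymptotically conical $G_2$-manifolds, with the uniqueness of the Bryant--Salamon metrics as an application. Our boundary condition is a modification of the MIT bag condition for the Dirac operator \cite{HMR}. Section \ref{s3} contains the proof of the following result.

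\begin{thm}\label{main}
Strict mean convexity does not imply the existence of a torsion-free filling. More precisely:
\begin{itemize}
\item There is a smooth path $\rho_t$, $0\le t\le1$, of strictly mean convex $3$-forms on $S^6$ such that $\rho_0$ is induced by the unit sphere in $\bR^7$ and $\rho_1$ has no torsion-free filling $(W,\phi)$ with $b_3(W)=0$. In particular it has none on the ball.
\item Let $\rho$ be the homogeneous nearly K\"ahler $3$-form on $\CP^3$, regarded as the boundary of the disc bundle $D\subset\Lambda^2_-T^*S^4$. Label its enhancements by the period $b\in\bR$ defined in \eqref{period}. There is a closed filling on $D$ for every $b\in(0,1)$. There is a torsion-free filling if and only if $b\in(0,\frac13)$, and it is then unique up to diffeomorphisms fixing the boundary pointwise. No other manifold carries a torsion-free filling of $\rho$.
\item The homogeneous nearly K\"ahler $3$-form on $S^3\times S^3$ has no torsion-free filling on any manifold.
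\end{itemize}
\end{thm}

No symmetry is assumed of the fillings in these statements. The invariant structures which arise in the last two items are well known \cite{BS,CS}, and the point is that there are no others.

We do not know whether the form $\rho_1$ in the first item has a closed filling on the ball. Also, our obstructions apply only to data with a symmetry. They rule out a general existence theorem, but do not decide whether there is an open set of mean convex forms without torsion-free fillings.

\section{Closed $3$-forms in dimension six}\label{s1}

\subsection{The structure induced on a boundary}

We recall some facts from \cite{Hit} and \cite[\S2]{D3}. A $3$-form $\rho$ on an oriented $6$-manifold $N$ is \emph{definite} if it is the real part of a non-vanishing $(3,0)$-form $\Omega=\rho+i\hat\rho$ for an almost complex structure $J$ inducing the given orientation. Both $J$ and $\hat\rho$ are determined by $\rho$. If $\rho$ is closed then
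\[
\Theta:=-d\hat\rho
\]
has type $(2,2)$. It can therefore be viewed as a Hermitian form on the cotangent bundle.

\begin{definition}
A closed definite form $\rho$ is \emph{strictly mean convex} if $\Theta\wedge\tau>0$ for every non-zero semipositive $(1,1)$-form $\tau$, at every point.
\end{definition}

As in \cite{D3}, the sign is the one for which the unit sphere in $\bR^7$ is strictly mean convex. The property persists along any path of closed definite forms on which the Hermitian form $\Theta$ stays nondegenerate.

Let $(W,\phi)$ be a filling of $\rho$, with outward unit normal $\nu$. Along $N$ we have
\begin{equation}\label{split}
\phi=\nu^\flat\wedge\varpi+\rho,\qquad *\phi=\tfrac12\varpi^2-\nu^\flat\wedge\hat\rho ,
\end{equation}
where $\varpi$ is a positive $(1,1)$-form with $\frac16\varpi^3=\frac14\rho\wedge\hat\rho=\vol_N$. The form $\varpi$ depends on the filling, whereas $J$ and $\Theta$ do not.

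\subsection{Closed 3-forms built from a contact hyperk\"ahler structure}

We use the notation of \cite{DL}. Let $M$ be a $5$-manifold with contact form $\theta$, and put $H=\ker\theta$ and $\omega=d\theta$. For $2$-forms $\gamma,\gamma'$ which annihilate the Reeb field, write $\gamma\wedge\gamma'=(\gamma.\gamma')\,\omega^2$. Suppose that $(\omega,\alpha,\beta)$ is orthonormal for this pairing and that
\begin{equation}\label{SE}
d\alpha=\theta\wedge\beta,\qquad d\beta=-\theta\wedge\alpha .
\end{equation}
This is a contact hyperk\"ahler structure of Sasaki--Einstein type. Suppose also that we have a form $\sigma$ with
\begin{equation}\label{sigma}
d\sigma=0,\qquad \sigma.\omega=\sigma.\alpha=\sigma.\beta=0,\qquad \sigma.\sigma=-1 .
\end{equation}
Thus $\sigma$ is an element of the obstruction space $\cH$ of \cite{DL}.

Given functions $z>0$, $p$, $q$ of a real variable $r$, consider the closed form
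\begin{equation}\label{ansatz}
\rho=d(z\alpha)+dr\wedge(p\,\omega+q\,\sigma)
\end{equation}
on the product of an interval with $M$. Forms of this shape on $S^2\times S^3$, and the Lorentzian geometry attached to them, were used by Foscolo and Haskins \cite{FH} to study nearly K\"ahler structures. We work on an interval where $p<-|q|$, and write
\[
p=-v\cosh u,\qquad q=v\sinh u,\qquad v>0,
\]
\[
\ell=\sqrt{z'^2+v^2},\qquad G=z\Big(z'\frac{v'}{v}-z''\Big).
\]

\begin{lemma}\label{convex}
The form \eqref{ansatz} is definite. The Hermitian form $\Theta$ is nondegenerate at any point where $G>0$ and at least one of the following holds:
\[
\mathrm{(a)}\quad z|u'|<2\sqrt G,\qquad\qquad \mathrm{(b)}\quad z|u'|<v .
\]
\end{lemma}

\begin{proof}
Put $\gamma=\ell^{-1}(z'\alpha+p\,\omega+q\,\sigma)$. Then $\gamma.\gamma=1$ and $\gamma.\beta=0$, so $\gamma+i\beta$ is a complex volume form on $H$. By \eqref{SE},
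\[
\rho=z\,\theta\wedge\beta+\ell\,dr\wedge\gamma=\Re\big[(\ell\,dr-iz\theta)\wedge(\gamma+i\beta)\big].
\]
So $\rho$ is definite and $\pm\hat\rho=\ell\,dr\wedge\beta-z\,\theta\wedge\gamma$, the sign depending on the orientation. The derivative of $\gamma$ along $M$ is a multiple of $\theta\wedge\beta$, and we obtain
\[
\pm d\hat\rho=dr\wedge\theta\wedge\delta-\frac{zp}{\ell}\,\omega^2,\qquad \delta=\ell\alpha-(z\gamma)' .
\]
Here $\delta.\gamma=\delta.\beta=0$, so $\delta$ is a $(1,1)$-form on $H$. The Hermitian form is block diagonal, with determinant a non-zero multiple of $p\,(\delta.\delta)$.

Write $z'=\ell\cos\varphi$, $v=\ell\sin\varphi$ and $\eta=-\cosh u\,\omega+\sinh u\,\sigma$. Then
\[
\gamma=\cos\varphi\,\alpha+\sin\varphi\,\eta,\qquad e=-\sin\varphi\,\alpha+\cos\varphi\,\eta,\qquad \tau=\partial_u\eta
\]
are mutually orthogonal, with squares $1,1,-1$. We have
\[
\ell\alpha=z'\gamma-v\,e,\qquad \gamma'=\varphi'e+u'\sin\varphi\,\tau,\qquad z\varphi'=vG/\ell^2 .
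\]
Hence $\delta=-(v+z\varphi')e-zu'\sin\varphi\,\tau$ and
\[
\delta.\delta=v^2\left[\Big(1+\frac G{\ell^2}\Big)^2-\Big(\frac{zu'}{\ell}\Big)^2\right].
\]
In case (a) this is positive because $1+G/\ell^2\ge2\sqrt G/\ell$. In case (b) it is positive because $v\le\ell$.
\end{proof}

\subsection{Example: the round sphere}\label{round}

Take co-ordinates $(y,x)$ on $\bR^3\oplus\bR^4$ and the flat structure
\[
\phi_0=dy_1dy_2dy_3-\sum dy_i\wedge\tau_i,\qquad \tau_i=dx_0dx_i+dx_jdx_k ,
\]
where $(ijk)$ is a cyclic permutation of $(123)$. Let $\rho_0$ be the restriction of $\phi_0$ to $S^6$. Put $r=|y|$, $n=y/r$ and $R=|x|$. There is a coframe $e_1,e_2,e_3$ on the unit sphere $S^3\subset\bR^4$ with
\[
de_i=2e_j\wedge e_k,\qquad \tau_i=R\,dR\wedge e_i+R^2e_j\wedge e_k .
\]
On $M=S^2\times S^3$ define
\[
w_1=\sum n_i\,dn_j\wedge dn_k,\qquad w_2=\sum n_i\,e_j\wedge e_k,\qquad w_3=\sum dn_i\wedge e_i,
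\]
\[
w_4=\sum n_i\,(dn_j\wedge e_k-dn_k\wedge e_j),
\]
with cyclic sums, and set
\begin{equation}\label{forms}
\begin{gathered}
\theta=2\sum n_ie_i,\qquad \omega=2(w_3+2w_2),\qquad \alpha=2(w_1+w_3),\\
\beta=-2w_4,\qquad \sigma=2w_1+\omega .
\end{gathered}
\end{equation}
In Appendix \ref{app} we check that these forms satisfy the hypotheses of the previous subsection.

Since $w_1=\frac12(\sigma-\omega)$ and $w_2=\frac14(\sigma-\alpha)$, a primitive for $\phi_0$ is
\[
\tfrac13r^3w_1-\sum y_i\tau_i=\tfrac16r^3(\sigma-\omega)+\tfrac14rR^2(\alpha-\sigma)-\tfrac12rR\,dR\wedge\theta .
\]
On $S^6$ we have $R^2=1-r^2$. Differentiating, we see that for $0<r<1$ the form $\rho_0$ is given by \eqref{ansatz} with
\begin{equation}\label{rounddata}
z=\tfrac14r(1-r^2),\qquad p=-r^2,\qquad q=\tfrac14(5r^2-1).
\end{equation}
The condition $p<-|q|$ holds for $r>\frac13$, and there $e^{2u}=(9r^2-1)/(1-r^2)$. The function $z$ has its only critical point, a maximum, at $r_0=1/\sqrt3$. At this point $z=r_0/6$, $z''=-3r_0/2$ and $u'=6r_0$. Therefore
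\begin{equation}\label{atr0}
G(r_0)=\tfrac1{12},\qquad (zu')(r_0)=\tfrac13<2\sqrt{G(r_0)},
\end{equation}
and condition (a) of Lemma \ref{convex} holds near $r_0$.

\section{Linear analysis}\label{s2}

In this section $(W,\phi)$ is a torsion-free filling of $\rho$. We allow functions, forms and vector fields to be complex.

\subsection{Reduction to a first order operator}

Decompose $3$-forms into $G_2$-types as $\chi=\chi_1+\chi_7+\chi_{27}$. The derivative of the map $\phi\mapsto*_\phi\phi$ is
\[
P\chi=*\big(\tfrac43\chi_1+\chi_7-\chi_{27}\big),
\]
see \cite[Proposition 10.3.5]{Joyce}. In particular $P(\cL_Y\phi)=\cL_Y{*\phi}$ for any vector field $Y$. The symmetric bilinear form
\[
Q(\chi,\chi')=\int_W\chi\wedge P\chi'
\]
is indefinite, and $Q(\chi,\bar\chi)=-\|\chi\|^2$ if $\chi$ has type $27$. Forms of this type play the part of the anti-self-dual forms in \cite{DL}.

For a function $f$ and a vector field $Y$ put
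\[
\zeta(f,Y)=\cL_Y\phi+\tfrac12*(df\wedge\phi).
\]
The second term has type $7$ and pointwise norm $|df|$. Since $\phi$ and $*\phi$ are closed,
\begin{equation}\label{exact}
P\zeta(f,Y)=d\big(i_Y{*\phi}+\tfrac12f\phi\big).
\end{equation}
Define $\cD(f,Y)=(g,V)$, again a function and a vector field, by
\[
\zeta\wedge*\phi=-3g\,\vol,\qquad \zeta\wedge\xi\wedge\phi=2\,\xi(V)\,\vol\quad\text{for all $1$-forms }\xi ,
\]
where $\zeta=\zeta(f,Y)$. Thus $\cD(f,Y)=0$ if and only if $\zeta(f,Y)$ has type $27$.

Because $\phi$ is parallel, $\cD$ is the composite of the covariant derivative with a parallel symbol $c$. By the transitivity of $G_2$ on unit vectors it is enough to compute $c(\nu)$. Write $Y=h\nu+Z$ with $Z$ orthogonal to $\nu$. Using \eqref{split} and the identity $i_Z\rho\wedge\xi\wedge\rho=-2\,\xi(JZ)\vol_N$, we find
\begin{equation}\label{symbol}
c(\nu)(f,\,h\nu+Z)=(-h,\ f\nu-JZ).
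\end{equation}
This map is skew-adjoint with square $-1$. So $c$ is the Clifford multiplication on the spinor bundle $\bR\oplus TW$, and $\cD$ is the Dirac operator. The scalar curvature vanishes, and the Lichnerowicz formula gives $\cD^2=\nabla^*\nabla$.

\subsection{Ellipticity}

Let $E$ be the rank $4$ subbundle of the complexified spinor bundle over $N$ defined by
\begin{equation}\label{BC}
f=-2ih,\qquad Z\in T^{1,0}N .
\end{equation}
Replacing the factor $2$ by $1$ would give the MIT bag condition. The reason for our choice will appear in Lemma \ref{boundary}.

\begin{proposition}\label{solve}
For every smooth spinor $s_0$ there is a smooth spinor $s$ with $\cD s=s_0$ whose boundary values lie in $E$.
\end{proposition}

\begin{proof}
The Hermitian form $F(s)=i\langle c(\nu)s,s\rangle$ has signature $(4,4)$. By \eqref{symbol} its restriction to $E$ is $4|h|^2+|Z|^2$, which is positive definite. By Green's formula the adjoint boundary condition is given by the $F$-orthogonal complement $E'$ of $E$, on which $F$ is negative definite.

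For a non-zero real covector $\xi$ on $N$, the endomorphism $i\,c(\nu)c(\xi)$ is self-adjoint, has square $|\xi|^2$, and anticommutes with $c(\nu)$. Its two eigenspaces are thus orthogonal and are interchanged by $c(\nu)$. So they have dimension $4$ and are null for $F$, and each is complementary to both $E$ and $E'$. This is the Lopatinskii--Shapiro condition. By the theory of elliptic boundary problems \cite[\S20.1]{Hor}, a smooth solution exists provided that $s_0$ is $L^2$-orthogonal to all smooth $s'$ with $\cD s'=0$ and boundary values in $E'$.

For such an $s'$, Green's formula gives $\int_NF(s')=0$. Hence $s'$ vanishes on $N$. Integrating $\langle\nabla^*\nabla s',s'\rangle=0$ by parts shows that $s'$ is parallel, and so $s'=0$.
\end{proof}

\subsection{A boundary formula}

For $Z\in T^{1,0}N$ let $\varpi_Z$ be the semipositive $(1,1)$-form which annihilates $Z$ and $\bar Z$ and agrees with $\varpi$ on their orthogonal complement.

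\begin{lemma}\label{boundary}
If $(f,Y)$ satisfies \eqref{BC} and $\zeta=\zeta(f,Y)$, then
\[
Q(\zeta,\bar\zeta)=\|df\|^2+\int_N\Theta\wedge\big(|h|^2\varpi+\tfrac12|Z|^2\varpi_Z\big).
\]
\end{lemma}

\begin{proof}
By Stokes' theorem the symmetric form $I(Y,Y')=Q(\cL_Y\phi,\cL_{Y'}\phi)$ is given by
\[
I(Y,Y')=\int_Ni_Y\phi\wedge d(i_{Y'}{*\phi}),
\]
so it depends only on boundary values. In the same way \eqref{exact} gives
\begin{equation}\label{three}
Q(\zeta,\bar\zeta)=\|df\|^2+I(Y,\bar Y)+\Re\int_Ni_Y\phi\wedge d\bar f\wedge\rho .
\end{equation}
The pull-backs to $N$ of $i_Y\phi$ and $i_Y{*\phi}$ are $h\varpi+i_Z\rho$ and $-h\hat\rho+i_Z\varpi\wedge\varpi$. The form $i_Z\rho=\frac12i_Z\Omega$ has type $(2,0)$. We sort the boundary terms in \eqref{three} by their degree in $Z$.

Since $\varpi\wedge\rho=\varpi\wedge\hat\rho=0$, the only term not involving $Z$ is
\[
I(h\nu,\bar h\nu)=\int_N|h|^2\,\varpi\wedge\Theta .
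\]

Next, $i_Z\rho\wedge\Theta=0$ by type, so the terms linear in $Z$ add up to
\[
\Re\int_N\big(-2\,i_Z\rho\wedge d\bar h\wedge\hat\rho+i_Z\rho\wedge d\bar f\wedge\rho\big).
\]
As $i_Z\rho\wedge\Omega=0$, we may replace $\hat\rho$ here by $i\rho$. The integrand becomes $i_Z\rho\wedge d(\bar f-2i\bar h)\wedge\rho$, which vanishes by \eqref{BC}.

Finally put $\eta=i_{\bar Z}\varpi\wedge\varpi$, a form of type $(2,1)$. Then
\[
I(Z,\bar Z)=-\tfrac12\int_Nd(i_Z\Omega)\wedge\eta .
\]
We have $d(i_Z\Omega)=\cL_Z\Omega+i\,i_Z\Theta$, because $d\Omega=-i\Theta$. Locally $\Omega$ is a product of three $(1,0)$-forms, so $\cL_Z\Omega$ has components only of types $(3,0)$ and $(2,1)$. These do not pair with $\eta$. Since $\Theta\wedge\eta=0$ for reasons of degree,
\[
I(Z,\bar Z)=-\tfrac i2\int_Ni_Z\Theta\wedge\eta=\tfrac i2\int_N\Theta\wedge i_Z\eta .
\]
In a unitary frame one finds $i_Z\eta=-i|Z|^2\varpi_Z$, and the formula follows.
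\end{proof}

\subsection{Extension of symmetries}

\begin{proposition}\label{extend}
Suppose that $\rho$ is strictly mean convex, and let $X$ be a real vector field on $N$ with $\cL_X\rho=0$. Then $X$ has a unique extension to a vector field on $W$ which preserves $\phi$. Consequently, an action of a compact, connected, simply connected Lie group on $N$ which preserves $\rho$ extends to an action on $W$ which preserves $\phi$.
\end{proposition}

\begin{proof}
Choose any real extension $\tilde X$ and put $\chi=\cL_{\tilde X}\phi=\zeta(0,\tilde X)$. This form is closed and its pull-back to $N$ is $\cL_X\rho=0$. By \eqref{exact} and Stokes' theorem, $\chi$ is $Q$-orthogonal to every form $\zeta(f,Y)$, and in particular to itself.

By Proposition \ref{solve} there is a pair $(f,Y)$ satisfying \eqref{BC} with $\cD(f,Y)=\cD(0,\tilde X)$. Put $\zeta=\zeta(f,Y)$. Then $\chi-\zeta$ has type $27$, so
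\[
-\|\chi-\zeta\|^2=Q(\chi-\zeta,\chi-\bar\zeta)=Q(\zeta,\bar\zeta).
\]
By Lemma \ref{boundary} the right hand side is a sum of non-negative terms. Hence $\chi=\zeta$ and $df=0$, and strict mean convexity forces $Y$ to vanish along $N$. The vector field $\tilde X-\Re Y$ is the required extension.

A Killing field which vanishes along a hypersurface is zero, and this gives uniqueness. It follows that extension is a homomorphism of Lie algebras. The extended fields are tangent to the boundary of the compact manifold $W$, so the Lie algebra action integrates.
\end{proof}

\section{The filling problem}\label{s3}

\subsection{The sphere}

We now prove the first item in Theorem \ref{main}. Let $\SU(2)$ act on $\bR^3\oplus\bR^4$, trivially on the first factor and preserving the forms $\tau_i$ on the second. It preserves all the forms \eqref{forms}. The zero set in $S^6$ of any non-zero generator of this action is the $2$-sphere $C=\{x=0\}$. This is the boundary of the hemisphere
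\[
B=\{(y,x)\in S^6:\ x_1=x_2=x_3=0,\ x_0\ge0\},
\]
which we orient by $dy_1dy_2dy_3$. For a closed $3$-form $\rho$ on $S^6$ define $\cA(\rho)=\int_B\rho$.

\begin{proposition}\label{obstruction}
Let $\rho$ be a strictly mean convex, $\SU(2)$-invariant form on $S^6$ which agrees with $\rho_0$ near $C$. If $\rho$ has a torsion-free filling with $b_3(W)=0$, then $\cA(\rho)>0$.
\end{proposition}

\begin{proof}
Extend a non-zero generator of the action to a Killing field $Y$ preserving $\phi$, by Proposition \ref{extend}. The flow of $Y$ commutes with the normal exponential map of the boundary. So in a geodesic collar $S^6\times[0,\epsilon)$ the zero set of $Y$ is $C\times[0,\epsilon)$. The component $A$ of the zero set which contains $C$ is therefore a compact $3$-dimensional submanifold with boundary $C$.

At a point of $A$ the flow acts on the tangent space of $W$ through a subgroup of $G_2$, whose fixed subspace is $TA$. So $TA$ is closed under the cross product. In other words $A$ is associative: for a suitable orientation, $\phi|_A$ is its Riemannian volume form.

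For a non-zero vector $e$ tangent to $C$ we have $\phi(\nu,e,Je)=\varpi(e,Je)>0$. Thus the orientation of $C$ as the boundary of $A$ is the one given by $J$. It depends only on $\rho$ near $C$. For the flat filling of $\rho_0$, the submanifold $A$ is the unit ball in $\bR^3$ oriented by $dy_1dy_2dy_3$. Hence in every case $\partial A=\partial B$ as oriented manifolds. Since $\phi$ is exact,
\[
\cA(\rho)=\int_B\phi=\int_A\phi=\mathrm{Vol}(A)>0 .\qedhere
\]
\end{proof}

It remains to make $\cA$ negative.

\begin{proposition}\label{path}
There is a smooth path of strictly mean convex, $\SU(2)$-invariant forms on $S^6$, all equal to $\rho_0$ near $C$, which starts at $\rho_0$ and ends at a form with $\cA<0$.
\end{proposition}

\begin{proof}
Let $z,u,v,G$ be the functions associated with the round data \eqref{rounddata}. By \eqref{atr0} there is a compact interval $I\subset(\frac13,1)$ on which $G>0$ and $z|u'|<2\sqrt G$, and whose interior contains $r_0$. Choose non-trivial closed intervals $I_2\subset I_1\subset I$ around $r_0$, each lying in the interior of the next. Choose cut-off functions $\kappa,\kappa_1$ with values in $[0,1]$ as follows.
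\begin{itemize}
\item The function $\kappa$ is supported in $I$, equals $1$ on $I_1$, and is non-decreasing for $r\le r_0$ and non-increasing for $r\ge r_0$. Thus $z'\kappa'\ge0$.
\item The function $\kappa_1$ is supported in $I_1$ and equals $1$ on $I_2$.
\end{itemize}
For $s,t\ge0$ let $\rho_{s,t}$ be the form \eqref{ansatz} obtained by keeping $z$ fixed and replacing $v$ and $u$ by
\[
v_s=e^{s\kappa}v,\qquad u_t=u-t\kappa_1 .
\]
It agrees with $\rho_0$ when $r\notin I$. So it is a smooth, closed, definite, invariant form on $S^6$. The function $G$ is replaced by
\[
G_s=G+s\,zz'\kappa'\ge G .
\]

On $B$ the forms $e_i$ vanish, so $\omega=0$ and $\alpha=\sigma=2w_1$ there. As $z(0)=z(1)=0$, we get $\cA=8\pi\int_0^1q\,dr$ for each of our forms. Thus, for a constant $K$ independent of $s$ and $t$,
\begin{align*}
\frac{\cA(\rho_{s,t})}{8\pi}&=K+\int_Ie^{s\kappa}v\sinh(u-t\kappa_1)\,dr\\
&\le K+e^s\left(\int_Iv\,|\sinh u|\,dr+\int_{I_2}v\sinh(u-t)\,dr\right).
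\end{align*}
Fix $T$ so large that the bracket is negative for $t=T$. Then fix $S$ so large that $\cA(\rho_{S,T})<0$ and
\begin{equation}\label{long}
z\big(|u'|+T|\kappa_1'|\big)<e^Sv\quad\text{on }I_1 .
\end{equation}

Follow the path from $(0,0)$ to $(S,0)$, and then from $(S,0)$ to $(S,T)$. On the first segment, condition (a) of Lemma \ref{convex} holds throughout $I$, since $G_s\ge G$. On the second segment it continues to hold on $I\setminus I_1$, while on $I_1$ condition (b) holds by \eqref{long}. So $\Theta$ is everywhere nondegenerate along the path. Since $\rho_0$ is strictly mean convex, so are all these forms. After reparametrisation the path is smooth.
\end{proof}

Propositions \ref{obstruction} and \ref{path} prove the first item in Theorem \ref{main}.

\subsection{Homogeneous nearly K\"ahler data}

A nearly K\"ahler structure $(\varpi_0,\rho_0)$ satisfies
\[
d\varpi_0=3\rho_0,\qquad d\hat\rho_0=-2\varpi_0^2 ,
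\]
so $\rho_0$ is strictly mean convex. In this subsection $\rho_0$ denotes the homogeneous example on one of
\[
\CP^3=\Sp(2)/(\Sp(1)\times\mathrm U(1)),\qquad S^3\times S^3=\SU(2)^3/\SU(2).
\]

Let $(W,\phi)$ be any torsion-free filling. By Proposition \ref{extend} the group acts on $W$, with the boundary as an orbit. The orbit space is an interval, whose other end is a non-principal orbit $O$. Let $t$ be the distance to $O$. Normal geodesics identify $W\setminus O$ equivariantly with $(0,L]\times N$, and
\[
\phi=dt\wedge\varpi_t+\rho_t,\qquad\rho_L=\rho_0 ,
\]
for invariant forms $\varpi_t,\rho_t$. By \eqref{split} the torsion-free condition gives
\begin{equation}\label{flow}
\dot\rho_t=d\varpi_t,\qquad \tfrac12\tfrac{d}{dt}\varpi_t^2=-d\hat\rho_t .
\end{equation}

On $\CP^3$ the invariant $2$-forms are spanned by the horizontal and vertical parts $\varpi_h,\varpi_v$ of $\varpi_0$ for the twistor fibration. The invariant $3$-forms are spanned by $\rho_0$ and $\hat\rho_0$. So $d\varpi_v$ is a multiple of $\rho_0$. Differentiating $\varpi_v\wedge\hat\rho_0=0$ determines the multiple, and we get
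\[
d\varpi_v=\rho_0,\qquad d\varpi_h=2\rho_0 .
\]
Write $\varpi_t=\lambda\varpi_h+\mu\varpi_v$. By \eqref{flow} we have $\rho_t=k\rho_0$ with $k(L)=1$, and $k,\lambda,\mu$ are positive by continuity. The volume normalisation and \eqref{flow} read
\begin{equation}\label{ODE}
k^2=\lambda^2\mu,\qquad \dot k=2\lambda+\mu,\qquad \tfrac d{dt}(\lambda^2)=\tfrac d{dt}(\lambda\mu)=4k .
\end{equation}
On $S^3\times S^3$ the only invariant $2$-forms are the multiples of $\varpi_0$. So the same equations hold there, with $\lambda=\mu$.

\begin{lemma}\label{positive}
The constant $m=\lambda^2-\lambda\mu$ is positive, and $k\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The orbits have volume proportional to $k^2$. The functions $\lambda$ and $\mu$ are bounded, because Killing fields on $W$ have bounded length. If $O$ had dimension $6$, then $k$ would extend to a smooth, positive, even function of $t$ on a double cover of $W$. This is impossible, since $\dot k=2\lambda+\mu\ge3k^{2/3}$. So $O$ has smaller dimension, and $k\to0$.

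If $m<0$ then $\lambda\mu\ge-m$. The first equation in \eqref{ODE} gives $\lambda\to0$, and hence $\mu\to\infty$, a contradiction. If $m=0$ then $\lambda=\mu\to0$ and $O$ is a point. In that case $N$ is a geodesic sphere, which is again a contradiction.
\end{proof}

For $S^3\times S^3$ we would have $m=0$. This proves the third item in Theorem \ref{main}.

For $\CP^3$, Lemma \ref{positive} shows that $\lambda\to\sqrt m$ as $t\to0$, and that for $t>0$
\[
\lambda>\sqrt m,\qquad \dot\lambda=2\sqrt{(\lambda^2-m)/\lambda}.
\]
So $m$ determines $\phi$ on $W\setminus O$, and it determines $W$ as the metric completion. Conversely, each $m>0$ is realised by a Bryant--Salamon structure \cite{BS} on $\Lambda^2_-T^*S^4$, truncated at $k=1$. Up to diffeomorphisms fixing the boundary, these are therefore all the torsion-free fillings.

Let $\Delta\subset D$ be a fibre of the disc bundle. The enhancements of $\rho_0$ form an affine space over $H^3(D,\partial D)=\bR$, and they are labelled by
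\begin{equation}\label{period}
b=\int_\Delta\phi\ \Big/\int_{\partial\Delta}\varpi_v .
\end{equation}
Since $H_3(D)=0$, this number is unchanged by diffeomorphisms fixing the boundary. For the solution with parameter $m$, put $x=\mu/\lambda\in(0,1)$. Then \eqref{ODE} gives
\[
b=\int_0^L\mu\,dt=\int_0^1\frac{x}{2+x}\,dk,\qquad k^2=m^{3/2}\frac{x}{(1-x)^{3/2}} .
\]
For fixed $k>0$, the value of $x$ decreases strictly from $1$ to $0$ as $m$ runs from $0$ to $\infty$. Hence $m\mapsto b$ is a bijection from $(0,\infty)$ to $(0,\frac13)$. This proves the statements about torsion-free fillings in the second item of Theorem \ref{main}.

Finally we construct the closed fillings. For functions $a_1(t),a_2(t)$, the form
\[
d(a_1\varpi_h+a_2\varpi_v)=dt\wedge(\dot a_1\varpi_h+\dot a_2\varpi_v)+(2a_1+a_2)\rho_0
\]
is positive whenever $\dot a_1$, $\dot a_2$ and $2a_1+a_2$ are positive. A Bryant--Salamon structure has this shape, with $a_2=\int_0^t\mu$ and $2a_1+a_2=k$. Given $b\in(0,1)$, take such a structure on a disc bundle with boundary value $k=\epsilon$, where $\epsilon<\min(b,1-b)$. On its boundary we have $a_2<b$ and $a_1<\frac12(1-b)$. Extend $a_1$ and $a_2$ smoothly, with positive derivatives, until they reach the values $\frac12(1-b)$ and $b$ at the same time. The result is a closed filling of $\rho_0$ on $D$ with period $b$. This completes the proof of Theorem \ref{main}.

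\appendix

\section{The structure equations on $S^2\times S^3$}\label{app}

All the expressions in Section \ref{round} are invariant under simultaneous rotations of $n$ and $(e_1,e_2,e_3)$. So it is enough to compute at $n=(1,0,0)$. There $dn_1=0$. Writing $a=dn_2$ and $b=dn_3$, and omitting wedge signs, we have $\theta=2e_1$ and
\[
w_1=ab,\qquad w_2=e_2e_3,\qquad w_3=ae_2+be_3,\qquad w_4=ae_3-be_2 .
\]
With $\upsilon=ab\,e_2e_3$, the only non-zero products among these $2$-forms are
\[
w_1w_2=\upsilon,\qquad w_3^2=w_4^2=-2\upsilon .
\]
It follows that the four $2$-forms in \eqref{forms} are mutually orthogonal, and that
\[
\omega^2=\alpha^2=\beta^2=-\sigma^2=-8\upsilon .
\]
From $de_i=2e_je_k$ we obtain $d\theta=\omega$, $dw_1=0$ and
\begin{gather*}
dw_2=a\,e_3e_1+b\,e_1e_2=\tfrac12\theta\wedge w_4,\qquad dw_3=-2\,dw_2=-\theta\wedge w_4,\\
dw_4=2ab\,e_1-2a\,e_1e_2+2b\,e_3e_1=\theta\wedge(w_1+w_3).
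\end{gather*}
These identities give \eqref{SE} and \eqref{sigma}.

\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. \textbf{12} (2008), 2009--2045.

\bibitem{BS} R. L. Bryant and S. M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem{CS} R. Cleyton and A. Swann, \emph{Cohomogeneity-one $G_2$-structures}, J. Geom. Phys. \textbf{44} (2002), 202--220.

\bibitem{D1} S. Donaldson, \emph{Boundary value problems in dimensions seven, four and three related to exceptional holonomy}, arXiv:1708.01649.

\bibitem{D2} S. Donaldson, \emph{An elliptic boundary value problem for $G_2$-structures}, Ann. Inst. Fourier \textbf{68} (2018), 2783--2809.

\bibitem{D3} S. Donaldson, \emph{Remarks on $G_2$-manifolds with boundary}, Surv. Differ. Geom. \textbf{22}, International Press; arXiv:1802.09694.

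\bibitem{DL} S. Donaldson and F. Lehmann, \emph{Closed 3-forms in five dimensions and embedding problems}, arXiv preprint, October 2022.

\bibitem{DL2} S. Donaldson and F. Lehmann, \emph{Volume functionals on pseudoconvex hypersurfaces}, arXiv:2305.09932.

\bibitem{FH} L. Foscolo and M. Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. \textbf{185} (2017), 59--130.

\bibitem{HMR} O. Hijazi, S. Montiel and A. Rold\'an, \emph{Eigenvalue boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002), 375--390.

\bibitem{Hit} N. Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. \textbf{55} (2000), 547--576.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{Joyce} D. D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

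\bibitem{KL} S. Karigiannis and J. D. Lotay, \emph{Deformation theory of $G_2$ conifolds}, Comm. Anal. Geom. \textbf{28} (2020), 1057--1210.

\bibitem{Liu} H. Liu, \emph{A compactness theorem for hyperk\"ahler 4-manifolds with boundary}, Duke Math. J. \textbf{173} (2024).

\end{thebibliography}

\end{document}
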